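# No hierarchy of time scales on Parisi's tree: spherical spin glass dynamics in driven and aging regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin glass with full replica symmetry breaking is widely expected to relax through a continuum of time scales, one for each level of Parisi's tree, and to approach the equilibrium energy. We study the mean-field equations of spherical models whose couplings evolve at a small rate $\varepsilon$, and show that both expectations fail for every stationary solution with decreasing response. All slow relaxation occurs on the single scale $1/\varepsilon$, and the energy stays a fixed distance from equilibrium. We construct such solutions in part of the glass phase. Under explicit regularity assumptions, we also exclude time scales between the microscopic one and the age after a quench. These results follow from a *plateau theorem* for almost stationary correlations and responses, which rests on a Dirichlet form for the fluctuation–dissipation ratio.

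## I. INTRODUCTION

The equilibrium states of a mean-field spin glass are the leaves of Parisi's tree. What does this tree mean for the dynamics?

The standard answer is due to Sompolinsky [1], Horner [2], Cugliandolo and Kurchan [3], and Franz and Mézard [4]. Take the infinite volume limit first, and let a large time $\bar t$ be given, either the age of the system or the lifetime of its couplings. Each level of the tree should then be crossed on a time scale of its own, typically with a correlation that is a continuous function of $\log t/\log\bar t$. The plot of response against correlation should reproduce Parisi's order parameter, and the energy should tend to its equilibrium value.

In this paper we exhibit an obstruction to this scenario. Time scales at different effective temperatures exchange heat, and the exchange has to be paid for by the work done on the system. A continuous hierarchy would cost far more work than is available.

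### A. Previous results

The dynamical equations for mixed spherical models were derived rigorously in [5, 6]. Their long time behavior is known for the quadratic model [7], at high temperature [6], and for certain Gibbs initial conditions [8]. We know of no published theorem that decides whether the hierarchy exists.

The physics literature is divided. The hierarchy is the basis of [9], where aging and slowly varying couplings are described as reparametrizations of one solution. It is also assumed in the recent zero temperature phase diagram [10]. On the other hand, the numerical work [11] questions the assumptions behind it.

The closest work to ours is Horner's study [12] of a particle dragged through a random potential. From numerical integration and nonrigorous asymptotic matching, he concluded that there is no ultrametric organization of time scales in that model. Theorems 1.2 and 1.3 establish this conclusion for spherical spin glasses. He also used a linear equation for the violation of the fluctuation–dissipation theorem [12, (2.15)], which is a relative of our (2.4). The principle that a time scale carries a single effective temperature is that of [3, 13].

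### B. Relation to the Bouchaud and Dean trap model

Bouchaud and Dean [14] proposed a different dynamics on the same tree. Fontes and Hernández [15] obtained its scaling limits. Their aging limit is self-similar, and at every level of the tree the aging function depends on $t/t_w$ alone. The tree therefore shapes the aging functions, but does not separate time scales.

In a trap model this feature comes from the choice of rates. We show that the equations of a microscopic model share it. We do not claim that the mechanisms or the scaling functions are the same.

### C. Model and results

Fix a temperature $T=1/\beta>0$ and a *mixture* $\xi(c)=\sum_{p\ge2}a_pc^p\not\equiv0$, with $a_p\ge0$ and radius of convergence larger than 1. Set
$$f=(\xi'')^{-1/2}.$$
Call a compact interval $I\subset[0,1]$ *concave* if $\xi''>0$ and $f''<0$ on $I$. Where a Parisi measure has a continuous part, its density is $-Tf''$. So these are the intervals on which a hierarchy is predicted.

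We say that $\xi$ is *full RSB* if $[0,1]$ is concave. An example is $c^2+ac^4$ with $a>0$ small. In this case, for $\beta>f(0)$, the convex function $\beta(1-c)-f(c)$ has a unique zero $q_*\in(0,1)$, and the Parisi measure has support $[0,q_*]$ [16]. The integrated response that it predicts at correlation $c\le q_*$ is $f(c)$. With Gibbs weight $e^{\beta H}$, the equilibrium energy is
$$E_{\rm eq}=\int_0^{q_*}\sqrt{\xi''(c)}\,dc+\beta\int_{q_*}^1(1-c)\,\xi''(c)\,dc. \tag{1.1}$$

#### 1. Driven regime and main results

Following [2], let the Hamiltonian $H_t$ be Gaussian with covariance $Ne^{-\varepsilon|t-s|}\xi(x\cdot y/N)$, where $0<\varepsilon\le1$. Run Langevin dynamics on the sphere of radius $\sqrt N$. The stationary mean-field equations for the correlation $C$ and the response $R$ are
$$R'=-\mu R+(YR)*R\ \text{ on }[0,\infty),\qquad R(0)=1, \tag{1.2}$$
$$C=2TK+K*D,\qquad C(0)=1. \tag{1.3}$$
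Here $R$ vanishes on the negative half-line, and
$$K(t)=\int_0^\infty R(v)R(v+|t|)\,dv,\quad D(t)=e^{-\varepsilon|t|}\xi'(C(t)),\quad Y(t)=e^{-\varepsilon|t|}\xi''(C(t)).$$

A *monotone solution* is a triple $(\mu,R,C)$ satisfying (1.2) and (1.3), in which $C\ge0$ is continuous and positive definite, and $R$ is $C^1$, integrable and nonincreasing. Note that $R(t)\ge e^{-\mu t}>0$. The integrated response and the energy are
$$\chi(t)=\int_0^tR,\qquad E=\int_0^\infty DR .$$

The first two theorems hold for every mixture and every temperature.

**Theorem 1.1 (Effective temperatures).** *Let $\xi''(c_0)>0$. There is $A=A(\xi,T,c_0)$ such that every monotone solution has the following properties. First, $TR\le-C'$ on $(0,\infty)$. Second, suppose that $0<t_0<t_1\le1/\varepsilon$, that $C(t_1)\ge c_0$, and that $tR(t)\ge(\varepsilon t)^{1/8}$ on $[t_0,t_1]$. Then there is a constant $x\in(0,\beta]$ with*
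$$\int_{t_0}^{t_1}|R+xC'|\le A(\varepsilon t_1)^{1/4}.$$

The ratio $t_1/t_0$ is arbitrary. So the effective temperature $1/x$ cannot drift, over any number of decades, unless the relaxation almost stops.

**Theorem 1.2 (No hierarchy).** *Let $I$ be a concave interval. There is $A=A(\xi,T,I)$ such that every monotone solution satisfies*
$$\chi(t_1/L)-\chi(Lt_0)\le A(\log L)^{-1/24}$$
*whenever $L\ge2$, $\,1\le t_0<t_1\le1/\varepsilon$ and $C(t_0),C(t_1)\in I$.*

**Theorem 1.3 (Full RSB).** *Let $\xi$ be full RSB and $\beta>f(0)$. For any sequence of monotone solutions with $\varepsilon\to0$, the following hold.*

*(a) If $t\to\infty$ and $\varepsilon t\to0$, then $C(t)\to q_*$ and $\chi(t)\to\beta(1-q_*)$. If $\varepsilon t\to\infty$, then $C(t)\to0$.*

*(b) The fluctuation–dissipation plot is not Parisi's:*
$$\liminf\ \sup\{|\chi(t)-f(C(t))|:t\ge0,\ C(t)\le q_*\}>0.$$

*(c) There is $\Delta=\Delta(\xi,T)>0$ such that $\limsup E\le E_{\rm eq}-\Delta$.*

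**Theorem 1.4 (Existence).** *Let $\xi$ be full RSB, $\beta>f(0)$, and $(1-q_*)\xi'''(0)>\xi''(0)$. Then a monotone solution exists for every small enough $\varepsilon$.*

For example, the hypotheses hold for $\xi''(c)=(1-0.9c)^{-3/2}$ and $1<\beta\le1.1$.

#### 2. Aging results

Now keep the couplings fixed and start from a uniform configuration. The limiting equations [5, 6], with the second one in integrated form, read for $t\ge s\ge 0$
$$\partial_tR(t,s)=-\mu(t)R(t,s)+\int_s^t\xi''(C(t,u))R(t,u)R(u,s)\,du,\qquad R(s,s)=1, \tag{1.4}$$
$$C(t,s)=R(t,0)R(s,0)+\int_0^s\Big[2TR(t,v)+\int_0^tR(t,u)\,\xi'(C(u,v))\,du\Big]R(s,v)\,dv. \tag{1.5}$$
Here $C$ is symmetric, $0\le C\le C(t,t)=1$, $R>0$, and
$$\mu(t)=T+\int_0^t\big[C\xi''(C)+\xi'(C)\big](t,u)\,R(t,u)\,du.$$

Call the solution *regular* if there is $\Lambda_0\ge1$ such that, for all large $t$:

- **(R1)** $R(t,s)\le\Lambda_0$, $\ \int_0^tR(t,u)\,du\le\Lambda_0$, and $|\partial_tC(t,s)|+\int_0^s|\partial_tR(t,u)|\,du\le\Lambda_0/(t-s)$.
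- **(R2)** If $t-s\le t/\Lambda_0$, then $\partial_sR\ge0$, $\ TR\le\partial_sC$, and $|(\partial_t+\partial_s)F|\le\Lambda_0F/t$ for $F=R$ and for $F=\partial_sC$.

The last condition says that, at a fixed lag, the functions change only on the scale of the age. The logarithmic hierarchy described above has this property.

**Theorem 1.5 (Aging).** *Let $\xi$ be full RSB. If the solution of (1.4) and (1.5) is regular, then*
$$\lim_{L\to\infty}\limsup_{t\to\infty}\big[C(t,t-L)-C(t,t-t/L)\big]=0.$$

**Remark 1.6.** These are theorems about the mean-field equations, and some questions remain open. We do not prove that the driven finite system converges to a stationary solution, or that every stationary solution is monotone. Regularity in Theorem 1.5 is an assumption, and that theorem says nothing about scales longer than the age. Nonconservative forces, which do work on every time scale, are not covered.

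## II. PLATEAU THEOREM FOR ALMOST STATIONARY PAIRS

### A. Almost stationary pairs

Let $R\ge0$ be nonincreasing and integrable on $[0,\infty)$, with $R(0)=1$, and define $K$ as above. Then $K$ is even and Lipschitz. For $t,u>0$ put
$$\kappa(t)=-K'(t),\qquad k(t,u)=K(t-u)-K(t+u),\qquad (kh)(t)=\int_0^\infty k(t,u)h(u)\,du .$$
Thus $k$ is convolution with $K$ acting on odd functions. For almost every $t$ we have $\kappa(t)=\int_{y>t}R(y-t)\,|dR|(y)$, which lies between $R(t)^2/2$ and $R(t)$. Hence $k$ is symmetric and nonnegative, and
$$k(t,u)=\int_{t-u}^{t+u}\kappa\ \ge\ \tfrac12\,uR(t)^2,\qquad 0<u<t. \tag{2.1}$$

**Definition 2.1.** Let $P$ be a bounded function on $[0,\infty)$, and put $C(t)=1-\int_0^tP$. For $\varepsilon\le1$, the pair $(R,P)$ is *$(\varepsilon,\Lambda)$-stationary* if there are $\mu\in[0,\Lambda]$ and a function $Y$, with $e^{-\varepsilon t}\xi''(C)\le Y\le\xi''(C)$, such that:

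- **(S1)** $TR\le P$, $\ \int_0^\infty P\le1$, and $R$ is positive and $C^1$ on $[0,1/\varepsilon]$.
- **(S2)** $|R'+\mu R-\Sigma*R|\le\Lambda\varepsilon$ on $[0,1/\varepsilon]$, where $\Sigma=YR$.
- **(S3)** $|P-2T\kappa-k(YP)|\le\Lambda\varepsilon$ almost everywhere on $(0,\infty)$.

We fix such a pair and write
$$\chi(t)=\int_0^tR,\qquad\rho(t)=tR(t),\qquad w=YP,\qquad X=TR/P\in[0,1],$$
with $X=0$ where $P=0$. By (S1),
$$\rho\le\chi\le\beta,\qquad K(t)\le\beta R(t)\quad(t\ge0). \tag{2.2}$$

Fix $c_0$ with $\xi''(c_0)>0$. Call $t$ *admissible* if $t\le1/\varepsilon$ and $C(t)\ge c_0$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\xi,T,\Lambda,c_0$, and later on $I$. If $t$ is admissible, then $Y\gtrsim1$ on $[0,t]$. Also $\chi(1)\gtrsim1$, because $R'\ge-2\Lambda$ on $[0,1]$.

### B. A Dirichlet form for the fluctuation–dissipation ratio

**Lemma 2.2.** *Almost everywhere on $(0,\infty)$,*
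$$R=2\kappa+k(YR)+O(\varepsilon). \tag{2.3}$$
*For any nonincreasing integrable solution of (1.2) with bounded $Y$, this holds with no error term.*

*Proof.* Define a distribution $e$ on $\mathbb R$ by $R'+\mu R-\Sigma*R=\delta_0+e$, and write $\check h(t)=h(-t)$. Convolution with $\check R$ gives
$$K'+\mu K-\Sigma*K=\check R+\check R*e.$$
Subtracting this from its reflection,
$$R-\check R=-2K'+K*(\Sigma-\check\Sigma)+\check R*e-R*\check e .$$
If $e=0$, this is the exact identity.

In general, (2.2) shows that on $[1/\varepsilon,\infty)$ the functions $R$ and $\Sigma*R$ are $O(\varepsilon)$, and $dR$ has mass $O(\varepsilon)$. With (S2), $e$ is therefore the sum of a function of size $O(\varepsilon)$ and a measure of mass $O(\varepsilon)$. Since $R\le1$ and $\int R\le\beta$, the last two convolutions are $O(\varepsilon)$. ∎

So $TR$ and $P$ solve the same linear equation, up to $O(\varepsilon)$, and its kernel is nonnegative and symmetric. Their ratio is then almost harmonic for a reversible Markov chain on the time axis.

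**Lemma 2.3.** *We have*
$$2T\int w\kappa\,(1-X)^2+\frac12\iint k(t,u)w(t)w(u)\big(X(t)-X(u)\big)^2\,dt\,du\ \lesssim\ \varepsilon\int w\ \lesssim\ \varepsilon .$$

*Proof.* Multiply (S3) by $X$ and subtract $T$ times (2.3). Since $XP=TR$, we get
$$2T\kappa(t)\big(X(t)-1\big)+\int k(t,u)w(u)\big(X(t)-X(u)\big)\,du=O(\varepsilon). \tag{2.4}$$
Multiply by $w(t)(X(t)-1)$, integrate, and symmetrize the double integral. All integrals converge, since $k$, $\kappa$ and $X$ are bounded and $\int w\le\xi''(1)$. ∎

### C. Auxiliary results

Call $t$ *active* if $\rho(t)\ge(\varepsilon t)^{1/8}$.

**Lemma 2.4.** *Suppose that $t_1$ is admissible and that every $t\in[t_0,t_1]$ is active, where $t_0>0$. Then there is $x\in(0,\beta]$ with $\int_{t_0}^{t_1}|R-xP|\lesssim(\varepsilon t_1)^{1/4}$.*

*Proof.* Let $s_i=2^{-i}t_1$, for those $i\ge0$ with $s_i\ge t_0$. The intervals $J_i=[s_i/4,s_i]$ cover $[t_0,t_1]$. Let $X_i$ be the average of $X$ over $J_i$ with weight $P$.

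By (2.1), $k\gtrsim\rho(s_i)^2/s_i$ on $J_i\times J_i$. The Cauchy–Schwarz inequality and Lemma 2.3 give
$$\Big(\int_{J_i}P|X-X_i|\Big)^2\le\frac12\iint_{J_i\times J_i}P(t)P(u)\big(X(t)-X(u)\big)^2\lesssim\frac{\varepsilon s_i}{\rho(s_i)^2}\le(\varepsilon s_i)^{3/4}.$$
The interval $J_i\cap J_{i+1}$ has $P$-mass at least $T\rho(s_i)/4$. Hence $|X_i-X_{i+1}|\lesssim(\varepsilon s_i)^{1/4}$.

Both bounds are geometric in $i$. Summing them and using $\int P\le1$, we obtain $\int_{t_0}^{t_1}P|X-X_0|\lesssim(\varepsilon t_1)^{1/4}$. Take $x=\beta X_0$. ∎

We turn to the response equation. Define
$$G(t)=\int_0^t\Sigma+\frac1{\chi(t)}-\mu,\qquad g(t)=Y(t)-\frac1{\chi(t)^2},\qquad\text{so that}\quad dG=g\,d\chi.$$
Integrating (S2) gives, for $t\le1/\varepsilon$,
$$\chi G=R+W+O(\varepsilon t),\qquad W(t)=\int_0^t\Sigma(u)\big(\chi(t)-\chi(t-u)\big)\,du. \tag{2.5}$$
The quantity $W(t)$ is the integral of $\Sigma(u)R(v)$ over $\{u,v\le t<u+v\}$. On this set $u$ or $v$ exceeds $t/2$, so
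$$0\le W(t)\lesssim\chi(t)-\chi(t/2). \tag{2.6}$$

**Lemma 2.5.** *If $t\ge1$ is admissible and active, then*
$$|G(t)|\lesssim\rho(t)^{1/8},\qquad \chi(t)-f(C(t))\le O(\rho(t)^{1/8}).$$

*Proof.* Since $R'\le0$, condition (S2) gives, for $s\le t$,
$$\mu R(s)+\Lambda\varepsilon\ge(\Sigma*R)(s). \tag{2.7}$$
Restricting the convolution to $[s/4,3s/4]$ yields $\rho(3s/4)^2\lesssim\rho(s)+\varepsilon s$. Apply this three times, and use $\varepsilon t\le\rho(t)^8$. As $27/64<1/2$,
$$\chi(t)-\chi(t/2)\lesssim\rho(27t/64)\lesssim\rho(t)^{1/8}. \tag{2.8}$$
The first claim follows from (2.5), (2.6) and $R(t)\le\rho(t)$.

For the second, split the convolution in (2.7) at $t/2$ and use that $R$ and $C$ are nonincreasing. After division by $R(t)$,
$$\mu+\frac{\Lambda\varepsilon t}{\rho(t)}\ge\int_0^{t/2}\Sigma+e^{-\varepsilon t}\xi''(C(t))\,\chi(t/2).$$
Substitute $\mu=\int_0^t\Sigma+1/\chi(t)-G(t)$ and use (2.8). This gives
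$$\xi''(C(t))\chi(t)-1/\chi(t)\le O(\rho(t)^{1/8}).$$
Both $\chi(t)$ and $f(C(t))$ are bounded above and below, so the claim follows. ∎

From now on $I$ is a concave interval and $c_0=\min I$.

**Lemma 2.6.** *Let $1\le t_0<t_1\le1/\varepsilon$ and $C(t_0),C(t_1)\in I$. If every $t\in[t_0,t_1]$ is active, then*
$$\chi(t_1)-\chi(t_0)\lesssim\big(\rho(t_0)+\rho(t_1)\big)^{1/24}.$$

*Proof.* Put $\eta=(\rho(t_0)+\rho(t_1))^{1/8}$, so that $(\varepsilon t_1)^{1/4}\lesssim\eta$. With $x$ from Lemma 2.4, let
$$h(c)=f(c)-\chi(t_0)-x\big(C(t_0)-c\big).$$
Then $f(C(t))-\chi(t)=h(C(t))+O(\eta)$ on $[t_0,t_1]$.

By Lemma 2.5, $h\ge-O(\eta)$ at $C(t_0)$ and at $C(t_1)$. Also $h''=f''\le-2b$ on $I$, for some $b>0$. Therefore
$$f(C(t))-\chi(t)\ge b\,\big(C(t_0)-C(t)\big)\big(C(t)-C(t_1)\big)-O(\eta).$$
Now $g\le f(C)^{-2}-\chi^{-2}$ and $P\ge TR$. So for some constant $b'>0$,
$$g(t)\le O(\eta)-b'\big(\chi(t)-\chi(t_0)\big)\big(\chi(t_1)-\chi(t)\big).$$
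Integrating against $d\chi$,
$$G(t_1)-G(t_0)\le O(\eta)-\tfrac{b'}{6}\big(\chi(t_1)-\chi(t_0)\big)^3.$$
The left side is $O(\eta)$ by Lemma 2.5. ∎

### D. Plateau theorem

**Theorem 2.7.** *Let $(R,P)$ be $(\varepsilon,\Lambda)$-stationary. If $L\ge2$, $\,1\le t_0<t_1\le1/\varepsilon$ and $C(t_0),C(t_1)\in I$, then*
$$\chi(t_1/L)-\chi(Lt_0)\lesssim(\log L)^{-1/24}.$$

*Proof.* We may assume $Lt_0<t_1/L$. Since $\int\rho(t)\,dt/t\le\beta$, there are $u_0\in[t_0,Lt_0]$ and $u_1\in[t_1/L,t_1/\sqrt L]$ at which $\rho\le2\beta/\log L$. It is enough to bound $\int_{u_0}^{u_1}R$.

Write $\theta(t)=(\varepsilon t)^{1/8}$, so that $\theta(u_1)\le L^{-1/16}$. The set $\{\rho\le\theta\}$ contributes at most $\int_0^{u_1}\theta\,dt/t=8\theta(u_1)$. Its complement in $[u_0,u_1]$ is a union of intervals, whose endpoints we denote by $s<s'$. They are of three kinds.

1. At most two of them contain $u_0$ or $u_1$. By Lemma 2.6 these contribute $O\big((1/\log L+\theta(u_1))^{1/24}\big)$. All the others have $\rho=\theta$ at both ends.
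2. If $s'\le2s$, then $R(t)\le\theta(s)/s\le2\theta(t)/t$ on the interval. Together these intervals contribute at most $16\,\theta(u_1)$.
3. If $s'>2s$, Lemma 2.6 bounds the contribution by $O(\theta(s')^{1/24})$. The right endpoints of these intervals differ by factors of at least 2. Together they contribute $O(\theta(u_1)^{1/24})$.

Adding the contributions proves the theorem. ∎

**Corollary 2.8.** *Let $\xi$ be full RSB. Every sequence of $(\varepsilon_n,\Lambda)$-stationary pairs with $\varepsilon_n\to0$ has a subsequence along which the following hold.*

*(i) $R_n$ and $C_n$ converge locally uniformly, and the limits satisfy $C_\infty=1-T\chi_\infty$.*

*(ii) Put $q=C_\infty(\infty)$ and $\chi_0=\beta(1-q)$. Then $\chi_0\le f(q)$.*

*(iii) If $t_n\to\infty$ and $\varepsilon_nt_n\to0$, then $\chi_n(t_n)\to\chi_0$ and $C_n(t_n)\to q$.*

*Proof.* Take $I=[0,1]$. On bounded intervals the $R_n$ are uniformly Lipschitz, and $R_n(t)\ge e^{-\Lambda t}-\Lambda\varepsilon_nt$. So $Y\kappa$ is eventually bounded below on such intervals. The first term in Lemma 2.3 then shows that $\int_0^tP_n(1-X_n)\to0$ for every $t$. This proves (i).

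For (ii), apply Lemma 2.5 at a fixed $t$. Let $n\to\infty$ and then $t\to\infty$, noting that $tR_\infty(t)\to0$.

The first claim of (iii) follows from Theorem 2.7 with $t_0=1$ and $t_1=1/\varepsilon_n$. It implies that $\rho_n(t_n)\le2(\chi_n(t_n)-\chi_n(t_n/2))\to0$.

Clearly $\limsup C_n(t_n)\le q$. Suppose that $C_n(t_n)\to q'<q$ along a subsequence. By moving $t_n$ within $[t_n,\sqrt{t_n/\varepsilon_n}]$, which can only lower $q'$, we may assume that $C_n(2t_n)\to q'$ as well.

Fix $s$, drop the index $n$, and integrate (S3) over $[s,t]$:
$$C(s)-C(t)\le2R(s)+\Lambda\varepsilon t+\int w(u)\varphi(u)\,du,\qquad\varphi(u)=\int_s^tk(v,u)\,dv.$$
Since $K$ is even and nonincreasing on $[0,\infty)$, (2.2) gives three bounds:

- $\varphi(u)\le\int_{s-u}^{s+u}K\le2\beta\rho(s/2)$ for $u\le s/2$;
- $\varphi(u)\le tK(t)\le\beta\rho(t)$ for $u\ge2t$;
- $\varphi(u)\le\int_{-t}^tK\le\chi(2t)^2+2\beta\rho(t)$ for all $u$.

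Also $\int_{s/2}^{2t}w\le\xi'(C(s/2))-\xi'(C(2t))$. Letting $n\to\infty$ and then $s\to\infty$, we obtain
$$q-q'\le\chi_0^2\big(\xi'(q)-\xi'(q')\big)<\chi_0^2\,\xi''(q)(q-q'),$$
because $\xi''$ is strictly increasing. This contradicts (ii). ∎

## III. THE DRIVEN AND THE AGING DYNAMICS

### A. Proof of Theorems 1.1 and 1.2

Both theorems follow from Lemma 2.4, Theorem 2.7 and the next lemma.

**Lemma 3.1.** *Let $(\mu,R,C)$ be a monotone solution and $P=-C'$. Then $(R,P)$ is $(\varepsilon,\Lambda)$-stationary, with $\Lambda=\Lambda(\xi,T)$. Moreover,*
$$T\le\mu\le\bar\mu:=T+\beta\big(\xi'(1)+\xi''(1)\big),\qquad G\ge0,\qquad G(\infty)=0 .$$

*Proof.* By (1.3), $C\ge2TK>0$, so $Y>0$. On $(0,\infty)$ the function $P=2T\kappa-K'*D$ is continuous, bounded and integrable. Moving the derivative onto $D$ gives
$$P=2T\kappa+k(YP)+\varepsilon\,kD. \tag{3.1}$$

Let $V=P-TR$. By the exact form of (2.3), $V=k(YV)+\varepsilon kD$. So its negative part satisfies $V_-\le k(YV_-)$. Integrate this against $YR$, and use the symmetry of $k$ and (2.3) once more:
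$$\int YRV_-\le\int YV_-\,(R-2\kappa).$$
Since $Y\kappa>0$, we conclude that $V_-=0$. This proves (S1), and in particular $\chi\le\beta$. Then $kD\le\beta^2\xi'(1)$, which gives (S3).

By (1.2) and (1.3), $C'+\mu C-\Sigma*C=\check R*D$ on $(0,\infty)$. Also $C'(0+)=-2T\kappa(0+)=-T$. Hence
$$\mu=T+\int_0^\infty(YC+D)R.$$
This gives the bounds on $\mu$, and with them (S2). Finally, (2.5) now holds for all $t$ with no error term. Together with (2.6), it shows that $G\ge0$ and $G(\infty)=0$. ∎

### B. Proof of Theorem 1.3

We first bound the plateau from above. The factor $\sigma_n$ in the next lemma is needed only in Appendix B.

**Lemma 3.2.** *Let $\xi$ be full RSB and $\beta>f(0)$. Consider monotone solutions for the mixtures $\sigma_n\xi$, where $\sigma_n\in[0,1]$ and $\varepsilon_n\to0$. Along a subsequence, $\sigma_n$ and $\mu_n$ converge, and $R_n$, $R_n'$ and $C_n$ converge locally uniformly. The limits satisfy $C_\infty=1-T\chi_\infty$ and $q:=C_\infty(\infty)\le q_*$.*

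*Proof.* The convergence of $R_n$ and $C_n$ is proved as in Corollary 2.8(i). The factor $\sigma_n$ cancels between the first term of Lemma 2.3 and the bound $\varepsilon\int w$, and $P=TR$ if $\sigma_n=0$. The convergence of $R_n'$ follows from (1.2).

Suppose that $q>q_*$, so that $\chi_0=\beta(1-q)<f(q)$. Since $Y_n$ is nonincreasing, there are $a,z>0$ with the following property. For $t$ large and then $n$ large, $g_n(t')\le-a$ at every $t'\ge t$ with $\chi_n(t')\le\chi_n(t)+z$.

By (2.5) and (2.6), $G_n(t)\to0$ as $n\to\infty$ and then $t\to\infty$. Since $G_n\ge0$ and $dG_n=g_n\,d\chi_n$, it follows that $\chi_n(\infty)-\chi_n(t)\le G_n(t)/a$. Hence $R_n\to R_\infty$ in $L^1$.

We may now pass to the limit in (1.3), and then let $t\to\infty$. This gives
$$q\le\chi_0^2\,\xi'(q)\le q\,\chi_0^2\,\xi''(q)<q,$$
a contradiction. ∎

**Parts (a) and (b).** For any subsequential limit, Corollary 2.8(ii) gives $q\ge q_*$, and Lemma 3.2 gives $q\le q_*$. So $q=q_*$ and $\chi_0=f(q_*)$, and Corollary 2.8(iii) proves the first claim of (a).

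For the second claim, split the convolution in (1.3) at $t/2$ and use $K(t)\le\beta^2/t$. This gives $C(t)\lesssim e^{-\varepsilon t/2}+1/(\varepsilon t)$.

Suppose that (b) fails along a subsequence. Then $\chi(\infty)\to f(0)>\chi_0$. By Theorem 1.2, there is $\delta>0$ such that $\chi(\infty)-\chi(\delta/\varepsilon)$ stays bounded away from zero.

Put $t_\varepsilon=\varepsilon^{-1/2}$. By (a), (2.5) and (2.6), we have $G(t_\varepsilon)\to0$. By (a) and our supposition, uniformly in $t\ge t_\varepsilon$,
$$g(t)=-(1-e^{-\varepsilon t})\,\xi''(C(t))+o(1).$$
Integrating against $d\chi$ gives $\limsup G(\infty)<0$. This contradicts Lemma 3.1.

**Part (c).** We adapt the Cauchy–Schwarz bound behind the algorithmic threshold $\int\sqrt{\xi''}$ of [17, 18], and show that it cannot be saturated. We write $q=q_*$.

For a kernel $Q$ on $\mathbb R^2$, put
$$F(Q)(t,t')=e^{-\varepsilon|t-t'|}\xi'(Q(t,t')).$$
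Write $Q\preceq Q'$ if $Q'-Q$ is positive semidefinite and pointwise nonnegative. Regard $C$ and $D$ as translation invariant kernels, and let $\mathcal R$ be the operator of convolution with $R$. The next lemma is proved in Appendix A. Its kernel $Q_s$ plays the role of the overlap of two copies of the system that share their noise up to time $s$.

**Lemma 3.3.** *There are continuous kernels $0\preceq Q_s\preceq C$, for $s\in[-\infty,0]$, which are increasing and pointwise continuous in $s$. They satisfy $Q_{-\infty}=0$, $\ Q_0=C$ on $(-\infty,0]^2$, and, for $s<s'$,*
$$0\preceq F(Q_{s'})-F(Q_s),\qquad \mathcal R\big[F(Q_{s'})-F(Q_s)\big]\mathcal R^*\preceq Q_{s'}-Q_s.$$

*Step 1: removing the fast part.* Let $\nu$ be the uniform probability measure on $[-\varepsilon^{-1/3},0]$, and put $\langle Q\rangle=\iint Q\,d\nu\,d\nu$. Then $\langle\mathcal RD\rangle=\int R\bar D$, where $\bar D$ is an average of translates of $D$ by at most $\varepsilon^{-1/3}$.

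On $[0,t_\varepsilon]$, part (a) gives $\bar D\to\xi'(q)$ uniformly, while $\int_0^{t_\varepsilon}RD\to\beta(\xi(1)-\xi(q))$. Beyond $t_\varepsilon$, we have $\int R|\bar D-D|\lesssim R(t_\varepsilon)\,\varepsilon^{-1/3}\to0$. Therefore
$$E=\langle\mathcal RD\rangle+\beta\int_q^1(1-c)\,\xi''(c)\,dc+o(1). \tag{3.2}$$

As operators on $L^2(\nu)$, we have $0\le Q_s\le C$ and $\operatorname{Tr}Q_s\le1$. By (a), $C-q\to0$ in Hilbert–Schmidt norm. Let $\pi$ be the projection orthogonal to the constants. Then
$$\|Q_s\pi\|_{HS}^2\le\operatorname{Tr}Q_s\cdot\|\pi Q_s\pi\|\to0.$$
So $Q_s-\langle Q_s\rangle\to0$ in $L^2(\nu\otimes\nu)$. It follows that, uniformly in $s$,
$$\langle F(Q_s)\rangle=\xi'(\langle Q_s\rangle)+o(1). \tag{3.3}$$

*Step 2: decomposition into levels.* Fix $m$, and choose $-\infty=s_0<\dots<s_m=0$ with $\langle Q_{s_j}\rangle=j\langle C\rangle/m$. Realize the positive semidefinite kernel $\xi'(Q_{s_j})-\xi'(Q_{s_{j-1}})$ as the Gram kernel of vectors $\vartheta^j_t$ in a Hilbert space. Define $\zeta_t\in L^2(\mathbb R)$ by
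$$\zeta_t(u)=\sqrt{2\varepsilon}\,e^{-\varepsilon(t-u)}\mathbf 1_{u\le t}.$$
The vectors $\eta^j_t=\zeta_t\otimes\vartheta^j_t$ have Gram kernel $F(Q_{s_j})-F(Q_{s_{j-1}})$, and $\sum_j|\eta^j_t|^2\le\xi'(1)$. Put
$$\eta^j=\int\eta^j_t\,d\nu(t),\qquad y^j=\iint R(u)\,\eta^j_{t-u}\,du\,d\nu(t).$$
By Lemma 3.3, (3.3) and the mean value theorem, there are $c_j\in[(j-1)q/m,\,jq/m]$ such that
$$\langle\mathcal RD\rangle=\sum_j y^j\cdot\eta^j,\qquad|y^j|^2\le\frac qm+o(1),\qquad|\eta^j|^2=\frac qm\,\xi''(c_j)+o(1).$$
Expanding $|y^j-f(c_j)\eta^j|^2$ and using $f(c_j)\le f(0)$, we get
$$\langle\mathcal RD\rangle\le\frac qm\sum_j\sqrt{\xi''(c_j)}-\frac1{2f(0)}\sum_j|y^j-f(c_j)\eta^j|^2+o(1). \tag{3.4}$$

*Step 3: the defect.* Let $S>0$ be given by
$$S^2=\int_0^q\big(f(c)-f(q)\big)^2\xi''(c)\,dc.$$
By Theorem 1.2, we can fix $L=L(\xi,T)$ such that
$$\big(\chi(1/(\varepsilon L))-\chi(L)\big)\sqrt{\xi'(1)}\le S/2.$$
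Let $\Pi$ be the projection that multiplies the first tensor factor by $\mathbf 1_{u>-1/(\varepsilon L)}$, and put $\omega^2=1-e^{-2/L}$. Then $|\Pi\eta^j_t|\le\omega|\eta^j_t|$ for $t\le0$, and $|\Pi\eta^j|=\omega|\eta^j|+o(1)$.

Split the $u$-integral that defines $y^j$ into three ranges.

- The range $u\le L$ contributes $\chi(L)\eta^j+o(1)$, and $\chi(L)\le f(q)+o(1)$.
- The range $L<u\le1/(\varepsilon L)$ contributes vectors whose images under $\Pi$ have joint $\ell^2$ norm, over $j$, at most $\omega S/2$.
- The range $u>1/(\varepsilon L)$ is annihilated by $\Pi$.

Hence
$$\Big(\sum_j|y^j-f(c_j)\eta^j|^2\Big)^{1/2}\ge\omega\Big(\frac qm\sum_j\big(f(c_j)-f(q)\big)^2\xi''(c_j)\Big)^{1/2}-\frac{\omega S}2-o(1).$$
Insert this into (3.4), let $\varepsilon\to0$, and then let $m\to\infty$. By (3.2) and (1.1), part (c) holds with $\Delta=\omega^2S^2/(8f(0))$. ∎

### C. Proof of Theorem 1.5

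Fix a large $t$, and put $\ell=t/(8\Lambda_0)$ and $\varepsilon=1/\ell$. For $0\le\tau\le4\ell$ define
$$r(\tau)=R(t,t-\tau),\qquad p(\tau)=\partial_sC(t,t-\tau),$$
and set both to zero for $\tau>4\ell$. Let $Y(\tau)=\xi''(1-\int_0^\tau p)$, and let $w$ be the odd extension of $Yp$.

We claim that $(r,p)$ is $(\varepsilon,\Lambda)$-stationary, with $\mu=\mu(t)$ and $\Lambda$ independent of $t$. Granting this, suppose that the theorem fails. Then there are $L_n\to\infty$ and $t_n\ge L_n^2$ for which the correlations at the lags $L_n$ and $t_n/L_n$ stay apart. This contradicts Corollary 2.8(iii).

Condition (S1) follows from (R2), and $\mu(t)$ is bounded by (R1). Integrating (R2) in $s$ gives $(\partial_t+\partial_s)C=O(\varepsilon)$ for pairs of times in $[t-4\ell,t]$. With (R1) and (2.2), this shows that $r$, $p$ and $K$ are $O(1/\tau)$.

Integrating along the diagonal gives, for $t-4\ell\le v\le u\le t$,
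$$\frac{R(u,v)}{r(u-v)},\ \ \frac{\partial_vC(u,v)}{p(u-v)}\ =1+O\big(\varepsilon(t-u)\big),\qquad \xi''(C(u,v))=Y(u-v)+O\big(\varepsilon(t-u)\big). \tag{3.5}$$
We use repeatedly that $(t-u)\,r(t-u)\le\beta$. Since $r'=\partial_tR+O(\varepsilon)$, inserting (3.5) into (1.4) gives (S2).

It remains to check (S3). For $\tau>\ell$, each of $p$, $\kappa$ and $K*w$ is $O(\varepsilon)$. So let $\tau\le\ell$ and $s=t-\tau$. Let $B(v)$ be the bracket in (1.5), which is bounded by (R1).

Differentiate (1.5) in $s$. The first term contributes $O(\varepsilon)$, by (R1) and the identity $R(s,0)=C(s,0)$. The range $v<t-2\ell$ also contributes $O(\varepsilon)$, by (R1). On the remaining range, write $\partial_sR(s,v)=-\partial_vR(s,v)+O(\varepsilon R(s,v))$ and integrate by parts. The boundary terms at $v=s$ cancel, and $R(s,t-2\ell)=O(\varepsilon)$. Thus
$$p(\tau)=\int_{t-2\ell}^sB'(v)R(s,v)\,dv+O(\varepsilon).$$

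In $B'(v)$, the range $u<t-3\ell$ contributes $O(\varepsilon)$ by (R1). For $u\ge t-3\ell$, on either side of $v$, (3.5) and the bound on $(\partial_t+\partial_s)C$ give
$$\partial_v\,\xi'(C(u,v))=w(u-v)+O(\varepsilon)+O\big(\varepsilon(t-u)\big)\,p(|u-v|).$$
It follows that $B'(v)=b(t-v)+O(\varepsilon)$, where $b=-2Tr'+r*w$. The measure $b$ has bounded total variation, and
$$\int_0^\infty r(y)\,|b|(\tau+y)\,dy\lesssim1/\tau.$$
By this bound and (3.5), replacing $R(s,v)$ with $r(s-v)$ costs $O(\varepsilon)$. Extending the integral to $v<t-2\ell$ also costs $O(\varepsilon)$, since $r(s-v)=O(\varepsilon)$ there. We conclude that
$$p(\tau)=\int_0^\infty r(y)\,b(\tau+y)\,dy+O(\varepsilon)=2T\kappa(\tau)+(K*w)(\tau)+O(\varepsilon),$$
which is (S3). ∎

## Appendix A: Proof of Lemma 3.3

Let
$$N_s(t,t')=2T\int_{-\infty}^sR(t-u)R(t'-u)\,du,\qquad\Phi_s(Q)=N_s+\mathcal RF(Q)\mathcal R^*.$$
By Schur's product theorem, $F$ and $\Phi_s$ preserve the order $\preceq$ on kernels between $0$ and $C$. By (1.3), $\Phi_s(C)\preceq C$. So the iterates of $\Phi_s$ started at $C$ decrease to a fixed point $Q_s$.

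Since $N_s$ increases with $s$, so does $Q_s$, and the two stated inequalities follow. By induction, every iterate equals $C$ on $(-\infty,s]^2$. The fixed point equation shows that $Q_0$ is continuous, and $Q_s(t,t')=Q_0(t-s,t'-s)$.

It remains to show that the decreasing limit $Q=Q_{-\infty}$ vanishes. This kernel is translation invariant. As a function of the lag it satisfies $Q=K*F(Q)$ and $0\le Q\le C$. Put $Y_Q=e^{-\varepsilon|t|}\xi''(Q)$. By convexity of $\xi'$,
$$C-Q\ge2TK+K*\big(Y_Q\,(C-Q)\big).$$
Integrating against $F(Q)$ gives
$$\int F(Q)(C-Q)\ge2TQ(0)+\int QY_Q\,(C-Q).$$
But $QY_Q\ge F(Q)$, because $c\,\xi''(c)\ge\xi'(c)$. Hence $Q(0)=0$, and so $Q=0$. ∎

## Appendix B: Proof of Theorem 1.4

We use two published results.

- **Götze and Sjögren [19].** Let $\Omega>0$, and let $M$ be a power series with nonnegative coefficients and radius of convergence larger than $\phi(0)>0$. Then the solution of $\phi'+\Omega\phi+M(\phi)*\phi'=0$ is unique and completely monotone.
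- **Browder [20].** Let $\mathcal K$ be a nonempty compact convex subset of a locally convex space, and let $\Psi:[0,1]\times\mathcal K\to\mathcal K$ be continuous. Then $\{(\sigma,z):\Psi(\sigma,z)=z\}$ contains a connected set that meets both $\{\sigma=0\}$ and $\{\sigma=1\}$.

Put $\gamma=\xi'''(0)/\xi''(0)$. The function $\xi'''/\xi''=-2f'/f$ is increasing, so it is at least $\gamma$ on $[0,1]$.

*Step 1: an a priori estimate.* We claim that if $\varepsilon$ is small, then every monotone solution for $\sigma\xi$, with $\sigma\in[0,1]$, admits a time $t_0$ such that
$$R'<0\ \text{ on }[0,t_0],\qquad\gamma T\int_0^{t_0}v\,|R'(v)|\,dv>1. \tag{B.1}$$
It suffices to check this for the limits in Lemma 3.2.

Let $\phi=C_\infty-q$ and $M(\phi)=\beta\sigma\big(\xi'(q+\phi)-\xi'(q)\big)$. Then $R_\infty=-\beta\phi'$. Integrating the limit of (1.2) from $t$ to $\infty$ gives
$$\phi'+\Omega\phi+M(\phi)*\phi'=0,\qquad\Omega=T/(1-q).$$
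So $\phi$ is completely monotone and nonconstant, and $R'_\infty<0$ everywhere. Moreover,
$$T\int_0^\infty v\,|R_\infty'(v)|\,dv=1-q\ge1-q_*>1/\gamma.$$
This proves the claim. We fix such an $\varepsilon$.

*Step 2: the map.* Let $\mu_+=\bar\mu+1$. Choose $\lambda\in(0,\min(\varepsilon,T/2))$ with
$$\lambda+\xi''(1)\int_0^\infty(e^{\lambda t}-1)e^{-\varepsilon t}\,dt<T.$$
Let $\mathcal K$ be the set of triples $(\mu,R,C)$ such that:

- $\mu\in[T/2,\mu_+]$;
- $R$ is nonincreasing and $\mu_+$-Lipschitz, with $e^{-\mu_+t}\le R\le e^{-\lambda t}$;
- $C\ge0$ is even, positive definite, nonincreasing on $[0,\infty)$ and $(2\mu_++\beta\xi'(1))$-Lipschitz, with $C(0)=1$.

This set is convex, and it is compact for locally uniform convergence.

Given $\sigma$ and such a triple, form $K$, $\chi$, $Y$ and $D$ with the mixture $\sigma\xi$. Put
$$\tilde Y(t)=\min_{0\le u\le t}Y(u)\,e^{-\gamma T(\chi(t)-\chi(u))},\qquad\tilde\Sigma=\tilde YR,\qquad C^\circ=2TK+K*D.$$
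Let $R^\circ$ solve the linear equation $(R^\circ)'=-\mu R^\circ+\tilde\Sigma*R^\circ$ with $R^\circ(0)=1$. Define the three components of $\Psi$ to be:

- the point of $[T/2,\mu_+]$ nearest to $\mu+C^\circ(0)-1$;
- the function $t\mapsto\min\big(e^{-\lambda t},\ \min_{[0,t]}R^\circ\big)$;
- the function $C^\circ/C^\circ(0)$.

The map $\Psi$ is continuous, and it takes values in $\mathcal K$. For the second component this follows from $(R^\circ)'\ge-\mu R^\circ$. For the third, convolution preserves symmetric unimodality, $C^\circ$ is $(2T+2K(0)\xi'(1))$-Lipschitz, and $C^\circ(0)\ge2TK(0)\ge T/\mu_+$.

*Step 3: continuation.* Call a fixed point *exact* if it is a monotone solution for $\sigma\xi$. At $\sigma=0$ the only fixed point is $\mu=T$, $R=C=e^{-Tt}$, and it is exact. The exact fixed points form a closed set. By Browder's theorem, it remains to show that this set is open among all fixed points.

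At an exact fixed point, $-Y'\ge\gamma PY\ge\gamma TRY$. So $\tilde Y=Y$ and $R^\circ=R$. Also $\int\Sigma=\mu-1/\chi(\infty)\le\mu-T$. Therefore the following three open conditions hold there, and hence at all nearby fixed points:
$$\mu\in(T/2,\mu_+),\qquad\lambda+\int_0^\infty\tilde\Sigma(t)\,e^{\lambda t}\,dt<\mu,\qquad R^\circ\text{ satisfies (B.1)}.$$
Take such a fixed point, with $\sigma>0$. The first condition forces $C^\circ(0)=1$, so (1.3) holds. The second gives $R^\circ\le e^{-\lambda t}$, by comparison.

Suppose that $U=-(R^\circ)'$ has a first zero $t$. Then $t>t_0$, $R=R^\circ$ on $[0,t]$, and $U'(t)\le0$. By the definition of $\tilde Y$, for $0\le v\le t$,
$$\tilde\Sigma(t-v)\ge\tilde\Sigma(t)\big(1+\gamma TR(t)\,v\big).$$
Differentiate the equation for $R^\circ$, and use $\int_0^tU=1-R(t)$ and (B.1):
$$U'(t)=-\tilde\Sigma(t)+(\tilde\Sigma*U)(t)\ge\tilde\Sigma(t)R(t)\Big(\gamma T\int_0^tv\,U(v)\,dv-1\Big)>0.$$
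This is a contradiction. Hence $R=R^\circ$ everywhere, and (1.2) holds with $\tilde Y$ in place of $Y$.

By (3.1) and the exact form of (2.3), the function $V=P-TR$ satisfies
$$V=k(\tilde YV)+k\big((Y-\tilde Y)P\big)+\varepsilon kD\ \ge\ k(\tilde YV).$$
As in Lemma 3.1, this implies $V\ge0$. Then $-Y'\ge\gamma TRY$, so $\tilde Y=Y$ and the fixed point is exact. ∎
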